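\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Hex}{\mathcal H}
\newcommand{\El}{\mathcal E}
\newcommand{\Gr}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Lozenge tilings of an arbitrary hexagon:\\ the optimal error in the bulk limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare uniformly random lozenge tilings of a hexagon with arbitrary sides, near an arbitrary point, with the extended discrete sine process. In a window of radius $L$ the total variation distance is at most $C_\eta L^{2+\eta}/R$, where $R$ is the distance to the arctic ellipse plus an explicit edge scale and $C_\eta$ depends only on $\eta>0$. The order $1/R$ and the exponent $2$ are optimal. We also find all local limits far from the sides.
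\end{abstract}

\section*{Introduction}

Consider a uniformly random lozenge tiling of the hexagon with sides $a,b,c,a,b,c$. It can be encoded by non-intersecting paths, which form a determinantal process with the extended Hahn kernel of Johansson \cite{Joh}. Gorin \cite{Gor} proved that if $a,b,c$ grow in fixed proportions, then near a fixed macroscopic point this process converges to a translation invariant extension of the discrete sine process. The limit is frozen outside the inscribed ellipse of Cohn, Larsen and Propp \cite{CLP}.

Our main result replaces this limit theorem by an inequality that holds for every hexagon and every point $v$ in it. Let $w_1,w_2,w_3$ be the geometric means of the lattice distances from $v$ to the three pairs of opposite sides. Let $d_L(v)$ be the total variation distance, in the window of radius $L$ around $v$, between the tiling and the translation invariant measure with lozenge weights $w_1,w_2,w_3$. Theorem~\ref{main} states that
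$$
d_L(v)\le C_\eta\frac{L^{2+\eta}}{R(v)},\qquad
R(v)=\operatorname{dist}(v,\text{ellipse})+\frac{1}{\max w_i}\left(\frac{2\,(w_1w_2w_3)^{2}}{\sqrt{abc(a+b+c)}}\right)^{1/3}.
$$
(For $v$ outside the ellipse the second term is taken at the nearest point of the ellipse.) If the sides are all of order $n$, the error in a fixed window is $O(1/n)$ in the bulk, and $O(d^{-1/3})$ on the ellipse at distance $d$ from the boundary. At the centre of any hexagon with $a\le b\le c$ it is $O(1/\sqrt{ab})$, whatever $c$ is.

Theorem~\ref{lower} is a matching lower bound of order $1/R$, again uniform in the hexagon and valid up to the ellipse. The exponent $2$ cannot be lowered; we do not know whether $\eta=0$ is allowed. Theorem~\ref{limits} treats all sequences of hexagons and of points whose distance to the sides tends to infinity. The local limit is translation invariant if and only if $R\to\infty$, and all other limits are described by the discrete Bessel process.

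The theorem of \cite{Gor} was extended to a class of polygons by Petrov \cite{Pet}, and to liquid points of general simply connected domains by Aggarwal \cite{Agg}. These results concern a fixed macroscopic domain and a fixed window. Fine asymptotics of the Hahn ensemble, with error terms, were obtained in \cite{BKMM} for a single row and fixed proportions. Some limits of Hahn-type ensembles at the end of a row were found by Borodin and Olshanski \cite{BO2}. We know of no earlier bound that is uniform in the shape and in the point, and of no earlier uniform lower bound.

Like \cite{Gor}, we use the idea of Borodin and Olshanski \cite{BO1} to treat the kernel on one row as a spectral projection of a difference operator. Our symmetric normalization of the Kasteleyn matrix comes from its $\mathfrak{sl}_2$ interpretation by Kuperberg \cite{Kup}. In place of strong resolvent convergence we use a Liouville--Green approximation of the resolvent and Pleijel's Tauberian formula \cite{Ple}. This step is a discrete local Weyl law; see Deleporte and Lambert \cite{DL} for fermions in the continuum. Two further arguments lead from one row to total variation in a two-dimensional window.

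Section 1 describes the model and the geometry of the ellipse. Section 2 gives the kernel and a total variation bound for its perturbations. The main theorem is stated and proved in Section 3. Section 4 contains the lower bounds and the list of local limits.

\section{Definitions and geometric properties}
\subsection{The model}

For positive integers $a,b,c$ put
$$j_1=\tfrac{b+c}2,\quad j_2=\tfrac{a+c}2,\quad j_3=\tfrac{a+b}2,\quad \Delta=\tfrac12\sqrt{abc(a+b+c)}.$$
The lines $m_i\in j_i+\mathbb Z$ cut the plane $m_1+m_2+m_3=0$ into equilateral triangles, whose side is our unit of length. The hexagon is $\Hex=\{|m_i|\le j_i,\ i=1,2,3\}$. A lozenge has type $i$ if its short diagonal lies on a line $m_i=\mathrm{const}$. On $\Hex$ define
$$w_i=\sqrt{j_i^2-m_i^2},\qquad q=w_2^2w_3^2-\tfrac14(w_1^2-w_2^2-w_3^2)^2 .$$
By Heron's formula $q$ is symmetric in the indices, and $q\ge0$ exactly when the $w_i$ satisfy the triangle inequalities. With $\nu=(j_1^2-j_2^2-j_3^2)/2$ we have
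\begin{equation}\label{nu}
\Delta^2=j_2^2j_3^2-\nu^2,\qquad w_1^2-w_2^2-w_3^2=2(\nu-m_2m_3),
\end{equation}
so $q=\Delta^2-j_3^2m_2^2+2\nu m_2m_3-j_2^2m_3^2$. Consequently the derivatives of $q$ along a line $m_i=\mathrm{const}$ satisfy
\begin{equation}\label{chord}
q''=-2j_i^2,\qquad \tfrac14(q')^2+j_i^2q=w_i^2\Delta^2 .
\end{equation}
Thus $\El=\{q\ge0\}$ is a filled ellipse that cuts a chord of length $2w_i\Delta/j_i^2$ from this line. In particular it is inscribed in $\Hex$.

From now on $v$ is an interior point of $\Hex$, not necessarily a lattice point. Let $\hat v$ be the point of $\El$ nearest to $v$; it is also interior. Put
$$r(v)=\operatorname{dist}(v,\partial\El),\qquad \sigma=\frac{(w_1w_2w_3)^{2/3}}{\Delta^{1/3}\max w_i},\qquad R(v)=r(v)+\sigma(\hat v).$$
Let $\mu_v$ be the translation invariant measure on tilings of the plane with lozenge weights $w_i(v)$ \cite{Ken,KOS}; its kernel is recalled in Section 2.1. If $w_i\ge w_k+w_l$, where $\{i,k,l\}=\{1,2,3\}$, then all lozenges have type $i$. For each triangle of $\Hex$ at distance at most $L$ from $v$, record the type of the lozenge covering it. We denote by $d_L(v)$ the total variation distance between the laws of this record under the uniform measure and under $\mu_v$.

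The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ never depend on $a,b,c,v,L$. The letter $\eps$ stands for small positive constants.

\subsection{Variation of the weights}

Let $v\in\El$. Number the directions so that $w_1\ge w_2\ge w_3$ at $v$; then $w_1\le2w_2$. Define the functions
$$B=\frac{(w_2+w_3)^2-w_1^2}{w_2w_3},\quad h=\frac{w_1\Delta}{w_2^2w_3^2},\quad \xi_i=\frac{m_i}{w_i},\quad z_i=\frac{j_i}{w_i}=\sqrt{1+\xi_i^2},$$
and on $\El$ write $B=2-2\cos\phi$ with $\phi\in[0,\pi]$, so that $q=w_2^2w_3^2\sin^2\phi$. At $v$ we have $h=\sigma^{-3}$ and $\phi\le2\pi/3$.

\begin{lemma}\label{geo}
At the point $v$ we have $r\asymp h^{-1}\sin^2\phi$ and
$$|\xi_2-\xi_3|+|\xi_1+\xi_2|\lesssim w_3h,\qquad z_i\lesssim w_3\min\Bigl(\frac h{\sin\phi},\ h+h^{2/3}\Bigr).$$
If $v\in\partial\El$, then $|\xi_2-\xi_3|\asymp w_3h$.
\end{lemma}

\begin{proof}
Let $y\le y'$ be the distances from $v$ to the ends of the chord $m_i=\mathrm{const}$. By \eqref{chord}, $q=j_i^2yy'$ and $y+y'=2w_i\Delta/j_i^2$, so $y\asymp q/(w_i\Delta)$. By convexity $r$ is comparable to the least of these three distances. Hence $r\asymp q/(w_1\Delta)=h^{-1}\sin^2\phi$.

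Define $\phi_{ik}$ by $w_l^2=w_i^2+w_k^2+2w_iw_k\cos\phi_{ik}$. By \eqref{nu}, $\nu=w_2w_3(\cos\phi_{23}+\xi_2\xi_3)$. Substituting this into $\Delta^2$ and using symmetry, we get
$$\frac{\Delta^2}{w_i^2w_k^2}=\sin^2\phi_{ik}+\frac{1+\cos\phi_{ik}}2(\xi_i-\xi_k)^2+\frac{1-\cos\phi_{ik}}2(\xi_i+\xi_k)^2 .$$
The left side is at most $\Delta^2/(w_2w_3)^2\asymp(w_3h)^2$. We have $\cos\phi_{23}\ge-1/2$ and $\cos\phi_{12}\le0$, and $\phi_{23}=0$ if $v\in\partial\El$. This proves the claims about the $\xi_i$.

The same identity gives $|z_i-z_k|\le\min_\pm|\xi_i\pm\xi_k|\lesssim w_3h$. Since $a,b,c\ge1$, we have $j_1j_2j_3\le4\Delta^2$. Hence $z_1z_2z_3\le4\Delta^2/(w_1w_2w_3)\le4h^2w_3^3$, and $z_i\lesssim w_3(h+h^{2/3})$ for all $i$. Finally, \eqref{chord} gives $z_i\le\Delta/\sqrt q\lesssim w_3h/\sin\phi$.
\end{proof}

\begin{proposition}\label{slow}
Let $v\in\El$, $R=R(v)\ge1$ and $\kappa=\max(\sin\phi(v),1/R)$. Then $h(v)\asymp\kappa^2/R$. For an absolute $\eps_0>0$, the disc of radius $\eps_0R/\kappa$ around $v$ lies in $\Hex$, and on it
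$$w_i\asymp w_i(v),\qquad 1+|\nabla w_i|\lesssim w_3\kappa/R,\qquad |\nabla^2w_i|\lesssim w_3\kappa^2/R^2 .$$
On the disc of radius $\eps_0R$ we have $|\nabla^nB|\lesssim\kappa^2R^{-n}$ for $n=0,1,2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{geo}, $R\asymp h^{-1}\sin^2\phi+h^{-1/3}$. Hence $h\lesssim1$, $\kappa\asymp\max(\sin\phi,h^{1/3})$ and $h\asymp\kappa^2/R$. Therefore $z_i\lesssim w_3\kappa/R$ at $v$, and $j_i-|m_i|\ge w_i/(2z_i)\gtrsim R/\kappa$. So the factors $j_i\pm m_i$ change by bounded ratios on the larger disc. The bounds on $w_i$ follow from $z_i\ge1$, $|dw_i/dm_i|\le z_i$ and $|d^2w_i/dm_i^2|=z_i^2/w_i$.

Put $F=w_2+w_3-w_1$. At $v$ we have $|F|\lesssim w_3\kappa^2$, and
$$dF=(\xi_1+\xi_2)\,dm_1+(\xi_2-\xi_3)\,dm_3=O(w_3\kappa^2/R).$$
Thus $|\nabla^nF|\lesssim w_3\kappa^2R^{-n}$ on the smaller disc. It remains to differentiate $B=F\cdot(w_1+w_2+w_3)/(w_2w_3)$.
\end{proof}

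\section{Determinantal structure}
\subsection{The kernel}

We use coordinates $t=m_1$, $x=-m_3$, so that $m_2=x-t$. A \emph{row} is a lattice line $t=\mathrm{const}$, and a \emph{site} is the midpoint of a unit segment in a row. Let $\mathfrak X_t$ be the set of sites of row $t$ with $|m_2|<j_2$ and $|m_3|<j_3$. Each site lies between two triangles: a black one on the side of larger $t$, and a white one. We label both by the site. A site carries a \emph{particle} unless its two triangles form a lozenge. The particles trace the $a$ non-intersecting paths of \cite{Gor}, whose steps are the lozenges of types 2 and 3.

Regard $w_i$ as a function of $m_i$, and $w_1^2$ as a polynomial. Define $Y_t:l_2(\mathfrak X_t)\to l_2(\mathfrak X_{t+1})$ by
$$Y_t\delta_x=w_2(x-t-\tfrac12)\,\delta_x+w_3(x+\tfrac12)\,\delta_{x+1}.$$
A coefficient vanishes whenever its target is outside $\mathfrak X_{t+1}$. Direct multiplication shows that
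\begin{equation}\label{HY}
H_t:=Y_t^*Y_t-w_1^2(t+\tfrac12)=Y_{t-1}Y_{t-1}^*-w_1^2(t-\tfrac12)
\end{equation}
is the symmetric tridiagonal matrix with entries
\begin{equation}\label{H}
H_t(x,x+1)=(w_2w_3)(t,x+\tfrac12),\quad H_t(x,x)=(w_2^2+w_3^2-w_1^2)(t,x)-\tfrac14 .
\end{equation}
Let $P_t$ be the spectral projection of $H_t$ for $(0,\infty)$. Put $U_t=Y_t/w_1(t+\frac12)$ for $-j_1\le t<j_1$. By \eqref{HY} we have $P_{\pm j_1}=1$ and $U_tP_t=P_{t+1}U_t$. Moreover $U_t$ is an expanding bijection from the range of $P_t$ to the range of $P_{t+1}$, and a contraction on the kernel of $P_t$.

The Kasteleyn matrix $K$ sends functions on black triangles of $\Hex$ to functions on white ones:
$$(Kf)_t=f_t-U_{t-1}f_{t-1},\qquad -j_1<t\le j_1,\quad f_{j_1}:=0 .$$
Every path crosses a fixed set of lattice lines, so these weights define the uniform measure. One checks directly that $G=K^{-1}$ has the blocks
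$$G(t,s)=\begin{cases}U_{t-1}\cdots U_s(1-P_s),&t\ge s,\\ -U_t^{-1}\cdots U_{s-1}^{-1}P_s,&t<s,\end{cases}$$
where the inverses are taken between the ranges of the projections. Hence
\begin{equation}\label{G1}
\|G(t,s)\|\le1 .
\end{equation}

Let $\mathcal L$ be a set of lozenges. Let $K(\mathbf y)$ be $K$ with the entry of each $e\in\mathcal L$ multiplied by a variable $y_e$. Kenyon's determinantal formula \cite{Ken} is equivalent to
\begin{equation}\label{gen}
\mathbb E\prod_{e\in\mathcal L\text{ present}}y_e=\det\bigl(1+(K(\mathbf y)-K)G\bigr).
\end{equation}
In particular the particles of row $t$ have correlation kernel $P_t$.

For $v\in\El$ the measure $\mu_v$ is described by the same formulas \cite{Ken,KOS}. Its matrices $K^0,G^0$ are built from the operators $U^0,P^0$ on $l_2(\mathbb Z)$ which, under $\delta_x\mapsto e^{ipx}$, multiply by
$$u(p)=\frac{w_2(v)+w_3(v)e^{ip}}{w_1(v)}\qquad\text{and}\qquad 1_{|p|<\phi(v)} .$$
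Up to conjugation and transposition, $1-G^0$ is the limit kernel of \cite[Theorem 1]{Gor}. There $(N,S,T)=(a,b,b+c)$, and the parameters of the kernel are $\phi$ and $w_3/w_2$.

In Section 4 we also use the spectrum of $H_t$. Up to an additive constant, \eqref{H} is the symmetrized Hahn difference operator \cite[\S1.5]{KS}, \cite[\S3.2]{Gor}. Its eigenvectors are the Hahn polynomials of degrees $0\le n<|\mathfrak X_t|$ times the square root of their weight, and its eigenvalues are $(j_1+a-n-\frac12)^2-j_1^2$. The eigenvalues next to zero are therefore
\begin{equation}\label{gap}
j_1+\tfrac14\quad(n=a-1),\qquad -j_1+\tfrac14\quad(n=a).
\end{equation}

\subsection{Perturbations of the kernel}

Suppose that $\mathcal L$ consists of lozenges of types 2 and 3 whose triangles belong to the rows $t_-\le t\le t_+$. Call these rows \emph{inner} and the others \emph{outer}. For a function $f$ on the triangles of one colour put
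$$\|f\|_\#=\sum_{t\text{ outer}}\|f_t\|_{l_2}+\sum_{t\text{ inner}}\|f_t\|_{l_1}.$$
For a matrix $Q$ of the same shape as $K$, let $\|Q\|_\#$ be the infimum of $\sum\|f_n\|_\#\|g_n\|_\#$ over finite decompositions $Q=\sum f_ng_n^T$. For a polynomial $\Phi(\mathbf y)$ let $[\Phi]$ be the sum of the absolute values of its coefficients.

\begin{proposition}\label{tv}
Put $\Phi_D=\det(1+(K(\mathbf y)-K)(G+D))$. If $\|KDK\|_\#\le1/4$, then $[\Phi_D-\Phi_0]\lesssim\|KDK\|_\#$.
\end{proposition}

\begin{proof}
We first show that for any columns $\mathbf f=(f_1,\dots,f_n)$ and $\mathbf g=(g_1,\dots,g_n)$,
\begin{equation}\label{border}
\left[\det\begin{pmatrix}K(\mathbf y)&\mathbf f\\ \mathbf g^T&0\end{pmatrix}\right]\le|\det K|\prod_i\|f_i\|_\#\|g_i\|_\# .
\end{equation}
By multilinearity we may assume that each column is either supported on one outer row or is a delta function on an inner row.

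The bordered matrix acts on pairs $(\psi,\lambda)$ with $\lambda\in\mathbb R^n$. Eliminate $\psi_t$, $|t|<j_1$, by the unitriangular recursion $\psi_t=U_{t-1}(\mathbf y)\psi_{t-1}-\sum_i\lambda_if_{i,t}$, and define $\psi_{j_1}$ by the same rule. Up to sign, the determinant becomes that of the map
$$(\psi_{-j_1},\lambda)\mapsto\bigl(\psi_{j_1},(g_i^T\psi)_i\bigr)$$
between spaces of dimension $a+n$. This map is a composition of steps of three kinds: apply $U_t(\mathbf y)$; subtract $\lambda_if_i$ and drop the coordinate $\lambda_i$; append the coordinate $g_i^T\psi$. Take the exterior power of degree $a+n$. Only the components containing all current auxiliary coordinates contribute. On them the three steps act, up to sign, as $\Lambda U_t(\mathbf y)$, as exterior multiplication by $f_i$, and as contraction with $g_i$. Here $\Lambda U$ is the map induced on the full exterior algebra. So the determinant is a matrix element, between unit vectors, of the time-ordered product of these operators.

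The operators before and after the inner rows produce vectors $\Psi_-$ and $\Psi_+$ that do not depend on $\mathbf y$. Multiplication by $f_i$ and contraction with $g_i$ have norms $\|f_i\|_{l_2}$ and $\|g_i\|_{l_2}$. On the inner rows they are signed partial permutation matrices. The entries of $\Lambda U_t(\mathbf y)$ are minors of a bidiagonal matrix, hence monomials with non-negative coefficients. So we get an upper bound for the left side of \eqref{border} by replacing the entries of $\Psi_\pm$ and of the partial permutations by their absolute values and setting $\mathbf y=1$. This replacement changes none of their norms, so the bound is at most $\prod_t\|\Lambda U_t\|\prod_i\|f_i\|_\#\|g_i\|_\#$.

The norm $\|\Lambda U_t\|$ is the product of the singular values of $U_t$ that exceed $1$. This is the modulus of the determinant of $U_t$ on the range of $P_t$. Since $P_{\pm j_1}=1$, the product over $t$ equals $|\det(U_{j_1-1}\cdots U_{-j_1})|=|\det K|$. This proves \eqref{border}.

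Now put $Q=KDK$ and $Q'=(1+QG)^{-1}Q$. By \eqref{G1}, $|g^TGf|\le\|f\|_\#\|g\|_\#$, so the Neumann series gives $\|Q'\|_\#\le\frac43\|Q\|_\#\le\frac13$. We have $G+D=(K-Q')^{-1}$, and therefore
$$\Phi_D=\det(K(\mathbf y)-Q')/\det(K-Q').$$
If $Q'=\sum f_ig_i^T$, the numerator is the sum of the determinants \eqref{border} over all subsets of indices. Hence
$$[\det(K(\mathbf y)-Q')-\det K(\mathbf y)]\le|\det K|\,(e^{\|Q'\|_\#}-1).$$
Setting $\mathbf y=1$ gives the same estimate for the denominator. As $[\Phi_0]=1$, the claim follows.
\end{proof}

\section{Comparison of the kernels: the resolvent method}
\subsection{The main theorem}

\begin{theorem}\label{main}
For every $\eta>0$ there is a constant $C_\eta$ such that for all positive integers $a,b,c$, all interior points $v$ of the hexagon and all $L\ge1$,
$$d_L(v)\le C_\eta\,\frac{L^{2+\eta}}{R(v)} .$$
\end{theorem}

In the proof we may assume that $R=R(v)$ is large and that $L^{2+\eta}\le R$. We treat one row, then a window around a point of $\El$, and then the frozen regions.

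\subsection{One row}

Let $v\in\El$, with $\kappa$ as in Proposition~\ref{slow}. Move the origin of the coordinates $(t,x)$ to a site, and let $P$ be the projection for its row. We write $1_\ell$ for the indicator of $|x|\le\ell$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

\begin{proposition}\label{static}
Let $R$ be large. Suppose that the origin is within distance $1$ of $v$, or that $v\in\partial\El$ and the origin is within distance $\eps_0R/2$ of $v$. Then
$$\|1_\ell(P-P^0)1_\ell\|_1\lesssim\frac{\ell^2\log\ell}R,\qquad 2\le\ell\le\sqrt R .$$
In the second case $P^0=0$, so the density of particles at the origin is $O(1/R)$.
\end{proposition}

Let $J$ be the matrix \eqref{H} of this row, and let $\alpha(x)$ be the function $w_2w_3$ on the row, both divided by the value of $w_2w_3$ at the origin. Then
\begin{equation}\label{J}
(Jf)(x)=\sum_\pm\alpha(x\pm\tfrac12)\bigl(f(x\pm1)-f(x)\bigr)+\beta(x)f(x),
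\end{equation}
where
$$\beta(x)=\alpha(x)B(x)+\alpha(x+\tfrac12)+\alpha(x-\tfrac12)-2\alpha(x)-\frac1{4(w_2w_3)(0)} .$$
Put $\beta_0=B(v)\in[0,3]$, so that $\kappa^2\asymp\beta_0+R^{-2}$. By Proposition~\ref{slow}, for $|x|\le\eps_0R/3$ and $n=1,2$,
\begin{equation}\label{hyp}
|\alpha^{(n)}|\lesssim\frac{\kappa^n}{R^n},\qquad|\beta^{(n)}|\lesssim\frac{\kappa^2}{R^n},\qquad|\beta(0)-\beta_0|\lesssim\frac{\kappa^2}R+\frac1{R^2}.
\end{equation}
(In the second case $\kappa=1/R$.) Let $J^0$ be the operator \eqref{J} on $l_2(\mathbb Z)$ with $\alpha=1$ and $\beta=\beta_0$. Its spectral projection for $(0,\infty)$ is $P^0$. For $\tau>0$ put
$$\Gr=(J-i\tau)^{-1},\quad\Gr^0=(J^0-i\tau)^{-1},\quad k=\sqrt{\kappa^2+\tau},\quad g=\tau/k .$$
Let $\tau_0=C_0\kappa/R$, where $C_0$ is a large absolute constant. Note that $g\le k$, $g\le\sqrt\tau$, $dg\asymp d\tau/k$ and $g(\tau_0)\asymp1/R$.

\begin{lemma}\label{wkb}
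For $\tau_0\le\tau\le1$ and $|x|,|y|\le\ell$ we have $|\Gr(x,y)|\lesssim1/k$ and
$$|\Gr(x,y)-\Gr^0(x,y)|\lesssim\frac1k\Bigl(\frac{\ell^2}R+\frac1{(gR)^2}\Bigr).$$
\end{lemma}

\begin{proof}
Put $\zeta(x)=(\beta(x)-i\tau)/\alpha(x)$ and $\zeta_0=\beta_0-i\tau$. Then $|\zeta_0|\asymp k^2$, and
\begin{equation}\label{zeta}
|\zeta(x)-\zeta_0|\lesssim k^2(1+|x|)/R+R^{-2}.
\end{equation}
Since $k^2\ge C_0R^{-2}$, this is a small fraction of $|\zeta_0|$ on the interval $I=[-\eps_1R,\eps_1R]$ if $\eps_1$ is small and $C_0$ is large.

On $I$ define $\theta(x)$ by $2-2\cos\theta=\zeta$, $-\pi<\Re\theta<0$, $\Im\theta>0$. Define $\theta_0$ from $\zeta_0$ in the same way. From $4\sin^2\theta=\zeta(4-\zeta)$, $|\Im\cos\theta|\asymp\tau$ and \eqref{hyp} we get
$$|\theta|\asymp|\sin\theta|\asymp k,\qquad\Im\theta\gtrsim g,\qquad|\theta'|\lesssim k/R,\qquad|\theta''|\lesssim k/R^2 .$$
The free resolvent is
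\begin{equation}\label{free}
\Gr^0(x,y)=\frac{e^{i\theta_0|x-y|}}{2i\sin\theta_0}=O\bigl(k^{-1}e^{-\eps g|x-y|}\bigr).
\end{equation}

Let $A=(\alpha\sin\theta)^{-1/2}$ and $e_\pm(x)=A(x)\exp(\pm i\int_0^x\theta)$. Then $A^{(n)}/A=O(R^{-n})$ for $n=1,2$. Taylor expansion gives
$$\frac{(J-i\tau)e_\pm}{e_\pm}=\pm i\Bigl(2\alpha\sin\theta\,\frac{A'}A+(\alpha\sin\theta)'\Bigr)+O(R^{-2})=O(R^{-2}).$$
Put $F_y(x)=\frac1{2i}e_+(\max(x,y))\,e_-(\min(x,y))$. At $x=y$ the function $(J-i\tau)F_y$ has the additional term
$$\alpha(y+\tfrac12)A(y)A(y+1)\sin\int_y^{y+1}\theta=1+O(R^{-2}),$$
as one sees by expanding at $y+\frac12$.

Let $\chi$ be a smooth cutoff on the scale $R$, supported well inside $I$ and equal to $1$ on $\frac12I$. Since $F_y(x\pm1)=(1+O(k))F_y(x)$, we have $|[J,\chi]F_y|\lesssim(k/R)|F_y|$. This term is supported where $|x-y|\gtrsim R$, and there $e^{-\eps g|x-y|}\lesssim1/(gR)$. Hence
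$$(J-i\tau)\chi F_y=\delta_y+E_y,\qquad|E_y(x)|\lesssim\frac{e^{-\eps g|x-y|}}{gR^2}.$$
The matrix $\Gr$ is symmetric, so
$$\Gr(x,y)=F_y(x)-(\chi F_x)^TE_y+E_x^T\Gr E_y .$$
We have $\|\chi F_x\|\lesssim k^{-1}g^{-1/2}$, $\|E_y\|\lesssim g^{-3/2}R^{-2}$ and $\|\Gr\|\le1/(kg)$. As $gR\gtrsim1$, the last two terms are $O(k^{-1}(gR)^{-2})$.

Finally, on $[-\ell,\ell]$ the bound \eqref{zeta} gives $|\theta-\theta_0|\lesssim\ell/R$ and $A^2\sin\theta_0=1+O(\ell/R+(kR)^{-2})$. So $F_y(x)$ differs from \eqref{free} by $O(k^{-1}(\ell^2/R+(gR)^{-2}))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{static}]
For real $\lambda$ we have Pleijel's elementary estimate
$$\left|1_{\lambda>0}-\frac12-\frac1\pi\int_{\tau_0}^\infty\frac{\lambda\,d\tau}{\lambda^2+\tau^2}-\frac1\pi\,\frac{\tau_0\lambda}{\lambda^2+\tau_0^2}\right|\lesssim\frac{\tau_0^2}{\lambda^2+\tau_0^2}.$$
Apply it to $J$ and $J^0$, and use $\|1_\ell f(J)1_\ell\|_1\le\operatorname{tr}1_\ell|f|(J)$. By Lemma~\ref{wkb} and \eqref{free} the remainders contribute $O(\ell\tau_0/\kappa)=O(\ell/R)$. With $X(\tau)=1_\ell(\Gr^0-\Gr)1_\ell$ we obtain
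\begin{equation}\label{ple}
\|1_\ell(P-P^0)1_\ell\|_1\lesssim\frac\ell R+\tau_0\|X(\tau_0)\|_1+\int_{\tau_0}^\infty\|X\|_1\,d\tau .
\end{equation}
For $\ell\le n\le\eps_1R$ we have $X=1_\ell\Gr^0V_n\Gr1_\ell$, where $V_n=1_nJ-J^01_n$. The matrix $V_n$ is tridiagonal. By \eqref{hyp} its entries are $O(\kappa(1+|x|)/R)$, except for four bounded entries at the ends.

Suppose first that $\tau\ge\tau_0$ and $g\le1/\ell$, and take $n=\ell$. Then $X=X_1+X_2$, where $X_2$ has rank at most $4$ and
$$\|X_1\|_1\lesssim\|1_\ell\Gr^01_\ell\|_2\,\frac{\kappa\ell}R\,\|1_\ell\Gr1_\ell\|_2\lesssim\frac{\ell^3}{kR}.$$
By Lemma~\ref{wkb},
$$\|X\|_1\le3\|X_1\|_1+2\|X\|_2\lesssim\frac\ell k\Bigl(\frac{\ell^2}R+\frac1{(gR)^2}\Bigr).$$
Integrating in $g$, we see that this range contributes $O(\ell^2/R)$ to \eqref{ple}. The same bound covers the term $\tau_0\|X(\tau_0)\|_1$.

For larger $\tau$ take $n=\eps_1R$. All entries of $V_n$, including those at the ends, are $O(\kappa\ell R^{-1}(1+|x|/\ell)^4)$. If $g\ge1/\ell$ and $\tau\le1$, then \eqref{free} and Lemma~\ref{wkb} give
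$$\|1_\ell\Gr^0V_n\|_2^2\lesssim\Bigl(\frac{\kappa\ell}R\Bigr)^2\frac\ell{k\tau},\qquad\|\Gr1_\ell\|_2^2=\frac1\tau\sum_{|y|\le\ell}\Im\Gr(y,y)\lesssim\frac\ell{k\tau}.$$
So $\|X\|_1\lesssim\ell^2/(R\tau)$. Here $\tau\ge\ell^{-2}$, and the integral is $O(\ell^2\log\ell/R)$.

If $\tau\ge1$, then $|\Gr^0(x,y)|\lesssim\tau^{-1}e^{-\eps|x-y|}$ and $\|\Gr\|\le1/\tau$. Hence $\|X\|_1\lesssim\ell^2/(R\tau^2)$, which completes the proof.
\end{proof}

\subsection{From one row to a window}

We now prove Theorem~\ref{main} for $v\in\El$. In this subsection constants may depend on $\eta$, and we identify Fourier multipliers with their symbols. Put the origin at the site nearest to $v$. Let $\mathcal L$ be the set of lozenges of types 2 and 3 that contain a triangle of the window; their indicators determine the record. After multiplying $L$ by a bounded factor, we may assume that $L$ is an integer and that all triangles of these lozenges lie in $W=\{|t|,|x|\le L\}$. The inner rows are $|t|\le L$. Put $M=\lfloor\sqrt R\rfloor$. Since $L^{2+\eta}\le R$, the ratio $M/L$ is at least a positive power of $R$.

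Let $\gamma_t(x)=\Gamma_1\Gamma_2\Gamma_3$ be the function on sites defined as follows. The factor $\Gamma_i$ depends only on $m_i$ and equals $1$ at the origin. When $m_1$ increases by one, $\Gamma_1$ is multiplied by $w_1(v)/w_1$. When $m_i$ decreases by one, $i=2,3$, the factor $\Gamma_i$ is multiplied by $w_i/w_i(v)$. The weights are evaluated at the midpoint of the step. Then $U_t=\gamma_{t+1}U^0\gamma_t^{-1}$ and $K=\gamma K^0\gamma^{-1}$ on the box $|t|,|x|\le2M$. By Proposition~\ref{slow} the increments of $\log\gamma$ are $O((1+|t|+|x|)/R)$, so $\gamma\asymp1$ on this box.

Put $D=G^0-\gamma^{-1}G\gamma$. On the box its entries are bounded by \eqref{G1}, and
\begin{equation}\label{hol}
D(t+1,s)=U^0D(t,s),\qquad D(t,s)=D(t,s+1)U^0 .
\end{equation}
We claim that $D_\ell:=1_\ell D(0,0)1_\ell$ satisfies
\begin{equation}\label{Dl}
\|D_\ell\|_1\lesssim\frac{\ell^2\log\ell}R,\qquad2\le\ell\le M .
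\end{equation}
Indeed, $D(0,0)=\gamma_0^{-1}(P-P^0)\gamma_0+\gamma_0^{-1}[P^0,\gamma_0]$, and the first term is covered by Proposition~\ref{static}. On $[-\ell,\ell]$ the function $\gamma_0$ is a constant plus a combination of steps $1_{x>n}$ with total absolute weight $O(\ell^2/R)$. The commutator of the sine kernel $P^0$ with a step is a combination of four blocks of the Hilbert matrix $1/(i+j-1)$ of order $2\ell$, multiplied by diagonal unitaries. The Hilbert matrix is positive with trace $O(\log\ell)$, so \eqref{Dl} follows.

Fix a smooth partition of unity on $\mathbb R$ with three members, supported in $(-\infty,-1]$, $[-2,2]$ and $[1,\infty)$. Evaluating them at $L\log|u(p)|$ gives multipliers $\vartheta_-,\vartheta,\vartheta_+$.

\begin{lemma}\label{ext}
If $|f|\le1$ and $f_{t+1}=U^0f_t$ on the box, then on $W$
$$f_t(x)=(u^t\vartheta1_Mf_0)(x)+O(R^{-10}).$$
\end{lemma}

\begin{proof}
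Let $F_t=1_Mf_t$. The function $E_t=F_{t+1}-uF_t$ is bounded and supported at $x=-M$ and $x=M+1$. For $n=\lfloor\sqrt{LM}\rfloor$ and $|t|\le L$,
\begin{align*}
\vartheta_-F_t&=u^n\vartheta_-F_{t-n}+\sum_{i=0}^{n-1}u^i\vartheta_-E_{t-1-i},\\
\vartheta_+F_t&=u^{-n}\vartheta_+F_{t+n}-\sum_{i=1}^nu^{-i}\vartheta_+E_{t+i-1}.
\end{align*}
Similarly, $\vartheta F_t-u^t\vartheta F_0$ is a sum of $|t|$ terms $\pm u^i\vartheta E_s$ with $|i|\le L$. Each multiplier applied to some $E_s$ has $N$-th derivative $O_N(n^N)$. Its kernel at distance at least $M/2$ is therefore $O_N((n/M)^N)$. Also $|u^{\pm n}\vartheta_\mp|\le e^{-n/L}$ and $\|F_s\|\lesssim\sqrt M$. Both $M/n$ and $n/L$ are at least a positive power of $R$, and the lemma follows.
\end{proof}

The second equation in \eqref{hol} turns into the first under reflection of both coordinates. So we can apply Lemma~\ref{ext} in each variable, and on $W\times W$ we get
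$$D(t,s)=u^t\vartheta D_M\vartheta u^{-s}+O(R^{-9})$$
entrywise. For $|t|\le2L$ the $N$-th derivative of $u^t\vartheta$ is $O_N(L^N)$. Hence the part of its kernel beyond distance $d$ has $l_2$ norm $O_N((L/d)^N)$.

Put $\ell=2\lceil L^{1+\eta/4}\rceil$; then $2\ell<M$ for large $R$. Write $D_M-D_\ell$ as the sum of the differences $D_{\min(2d,M)}-D_d$ over $d=\ell,2\ell,4\ell,\dots$. In each entry of such a difference one of the two arguments lies beyond distance $d$. By \eqref{Dl} it contributes $O_N((L/d)^Nd^3/R)$ on $W\times W$. Taking $N$ large we obtain
\begin{equation}\label{Dapp}
D(t,s)=u^t\vartheta D_\ell\vartheta u^{-s}+O(L^{-4}R^{-1})\qquad\text{on }W\times W.
\end{equation}

Let $D'$ be equal to $u^t\vartheta D_\ell\vartheta u^{-s}$ when both arguments lie in the rectangle $|t|\le2L$, $|x|\le2\ell$, and to zero otherwise. Let $D''$ be $D-D'$ on $W\times W$ and zero elsewhere. By \eqref{Dapp} the absolute values of the entries of $K^0D''K^0$ sum to $O(1/R)$.

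To estimate $K^0D'K^0$, use the singular value decomposition of $D_\ell$. For a unit vector $\psi$ supported in $[-\ell,\ell]$, let $f$ be the restriction of $u^t\vartheta\psi$ to the rectangle. Then $K^0f$ consists of two outer rows of bounded $l_2$ norm and of $O(L)$ entries at $x=-2\ell$ and $x=2\ell+1$. Each of the latter is $O_N((L/\ell)^N)=O(1/L)$. Thus $\|K^0f\|_\#\lesssim1$, and the same holds in the second variable. Hence $\|K^0D'K^0\|_\#\lesssim\|D_\ell\|_1$.

The matrix $\widetilde D=\gamma(D'+D'')\gamma^{-1}$ therefore satisfies
$$\|K\widetilde DK\|_\#\lesssim\frac{\ell^2\log\ell}R\lesssim\frac{L^{2+\eta}}R,\qquad G+\widetilde D=\gamma G^0\gamma^{-1}\ \text{ on }W\times W .$$
By \eqref{gen}, $\Phi_0$ and $\Phi_{\widetilde D}$ are the generating functions of the lozenges of $\mathcal L$ under the uniform measure and under $\mu_v$. If $\|K\widetilde DK\|_\#\le1/4$, the theorem follows from Proposition~\ref{tv}. Otherwise it is trivial.

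\subsection{Frozen regions}

\begin{lemma}\label{frozen}
Suppose that $w_1>w_2+w_3$ at a site $x_0$, and that its distance to $\El$ along the row is $y$. Then the density of particles at $x_0$ is $O(1/y)$.
\end{lemma}

\begin{proof}
By symmetry assume that the nearest point of $\El$ in the row is $x^*=x_0+y$. There $w_1=w_2+w_3$, and we may assume $w_2\ge w_3$. Starred quantities are taken at $x^*$. Put $y^*=1+\sigma^*$ and $s=(w_2+w_3)'(x^*)$. By Lemma~\ref{geo}, $s\asymp w_3^*h^*$.

Write $H_t$ itself in the form \eqref{J}, so that now $\alpha=w_2w_3$. The concave functions $w_2,w_3$ are bounded by their tangent lines at $x^*$. For a site $x$ with $d=x^*-x\ge1$ this gives $sd\le w_1$ and, by \eqref{H},
$$\beta(x)\le(w_1-sd)^2+s^2/8-w_1^2\le-sw_1d/2 .$$
Let $\psi$ be an eigenvector with eigenvalue $\lambda>0$, positive at the leftmost site. As $\alpha$ vanishes at the end of the row,
\begin{equation}\label{flux}
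\alpha(x+\tfrac12)\bigl(\psi(x+1)-\psi(x)\bigr)=\sum_{x'\le x}(\lambda-\beta(x'))\psi(x').
\end{equation}
By induction $\psi$ is positive and increasing up to the last site $x_1\le x^*$.

Suppose that $y\ge4y^*$. For $1\le x^*-x\le2y^*$ the right side of \eqref{flux} is $\gtrsim sw_1y^2\psi(x_0)$. By Lemma~\ref{geo},
$$\alpha(x+\tfrac12)\le w_1(w_3^*+2y^*z_3^*)\lesssim w_1w_3^*(1+h^*).$$
Since $h^*/(1+h^*)\asymp(y^*)^{-3}$, summing the increments gives $\psi(x_1)\gtrsim(y/y^*)^2\psi(x_0)$.

Now sum the squares over the normalized eigenvectors. For all $y$ we get
$$P_t(x_0,x_0)\lesssim\min\bigl(1,(y^*/y)^4\bigr)P_t(x_1,x_1).$$
Finally, $P_t(x_1,x_1)\lesssim1/y^*$. This follows from Proposition~\ref{static}, and is trivial if $y^*$ is bounded.
\end{proof}

Let $v\notin\El$, say $w_1>w_2+w_3$ at $v$. By continuity $w_1=w_2+w_3$ at $\hat v$. The measure $\mu_v$ has no particles, so it suffices to show that the density is $O(1/R)$ at each of the $O(L^2)$ sites of the window. If $r(v)\le\eps_0\sigma(\hat v)/4$, then $R\asymp R(\hat v)$, and we apply the second case of Proposition~\ref{static} at $\hat v$. Otherwise $r(v)\gtrsim R$. Then all sites of the window satisfy $w_1>w_2+w_3$ and lie at distance at least $r(v)/2$ from $\El$, and we apply Lemma~\ref{frozen}. This completes the proof of Theorem~\ref{main}.

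\section{Sharpness and consequences}
\subsection{Lower bounds}

The exponent $2+\eta$ cannot be replaced by a number smaller than $2$. Take the regular hexagon of side $n$ and a fixed macroscopic point $v$ inside $\El$ at which $\phi$ has non-zero derivative along the row. Let $L=n^{1/2+2\eps}$, and consider a segment of length $n^{1/2-\eps}$ in the nearest row, at distance $L/2$ from $v$. By Theorem~\ref{main} the particles in it are within $o(1)$ of a sine process. The density of this process differs from that of $\mu_v$ by order $L/n$. For the two sine processes the numbers of particles in the segment have means that differ by order $n^\eps$, and variances $O(\log n)$. Hence $d_L(v)\to1$.

The order $1/R$ is attained in every hexagon and in every part of $\El$.

\begin{theorem}\label{lower}
There is an absolute constant $\eps>0$ with the following property. For every hexagon and every $v\in\El$ with $R(v)\ge1/\eps$ there is a point $v'\in\El$ such that
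$$|v'-v|\le\frac1{\eps\kappa},\qquad R(v')\ge\eps R(v),\qquad d_1(v')\ge\frac\eps{R(v)} .$$
\end{theorem}

Here $1/\kappa\le R(v)$, and $1/\kappa$ is bounded in the bulk regime of \cite{Gor}.

\begin{proof}
If not, there is a sequence of hexagons and points with $R\to\infty$ such that $d_1(v')=o(1/R)$ for all $v'\in\El$ with $|v'-v|=O(1/\kappa)$ and $R(v')\asymp R$. Constants may now depend on this sequence, and we pass to subsequences freely. Put the origin at the site nearest to $v$ and let $\rho(x)=P(x,x)$. At all such sites of the row,
\begin{equation}\label{rho}
\rho(x)=\phi(x)/\pi+o(1/R).
\end{equation}

\emph{Case 1: $\kappa R$ is bounded.} By Proposition~\ref{slow}, $\sigma\asymp R$ at the nearest point of $\partial\El$. So we may assume $v\in\partial\El$. By Lemma~\ref{geo} and Proposition~\ref{slow}, $B(0)=O(R^{-3})$ and $|B'|\asymp R^{-3}$ for $|x|\le 4\eps R$. After a bounded shift and possibly a reflection, $0\le B(0)\lesssim R^{-3}$ and $B(x)\asymp x/R^3$ for $1\le x\le\eps R$. Then \eqref{rho} gives
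$$\rho(0)=o(1/R),\qquad\rho(\lfloor sR\rfloor)\asymp\sqrt s/R\quad\text{for fixed }0<s\le\eps .$$
Let $\chi$ be a cutoff with slope $O(1/R)$, equal to $1$ for $|x|\le\eps R$ and to $0$ for $|x|\ge2\eps R$. If $J\psi=\lambda\psi$, summation by parts gives
\begin{multline*}
\sum\alpha(x+\tfrac12)\bigl((\chi\psi)(x+1)-(\chi\psi)(x)\bigr)^2\\
=\sum(\beta-\lambda)\chi^2\psi^2+\sum\alpha(x+\tfrac12)\bigl(\chi(x+1)-\chi(x)\bigr)^2\psi(x)\psi(x+1).
\end{multline*}
Sum this over the normalized eigenvectors with $\lambda>0$. We have $\beta=O(R^{-2})$, and $\rho=O(1/R)$ by Proposition~\ref{static}. Hence the sum of $\|P\delta_{x+1}-P\delta_x\|^2$ over the region where $\chi=1$ is $O(R^{-2})$. It follows that $\sqrt{\rho(x)}\le\sqrt{\rho(0)}+O(\sqrt x/R)$. So $\rho(\lfloor sR\rfloor)\lesssim s/R$, which is a contradiction for small $s$.

In the remaining cases $\kappa R\to\infty$. By Proposition~\ref{slow}, for $|x|\le10/\kappa$ we have $\phi\asymp\sin\phi\asymp\kappa$, $|\phi'|\lesssim\kappa/R$ and $|\phi''|\lesssim\kappa/R^2$. Below, functions without an argument are evaluated at the origin. Put $\delta=2j_1/(w_2w_3)$ and $\omega=2(\alpha\sin\phi)'$. Identity \eqref{chord} says that
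\begin{equation}\label{pyth}
\omega^2+\delta^2=4h^2/\sin^2\phi\asymp\kappa^2/R^2 .
\end{equation}
By the Christoffel--Darboux formula,
$$(x-y)P(x,y)=A_1(x)A_2(y)-A_2(x)A_1(y),$$
where $A_1,A_2$ are real eigenvectors of $J$. By \eqref{gap} their eigenvalues lie in $[-\delta,\delta]$ and differ by $\delta$. Let $\hat x$ be multiplication by $x$ and put $\Sigma=[J,[\hat x,P]]$. Then
\begin{equation}\label{S1}
\Sigma(x,y)=-\delta\bigl(A_1(x)A_2(y)+A_2(x)A_1(y)\bigr).
\end{equation}
On the other hand, $[J,P]=0$ gives $\Sigma=[[J,\hat x],P]$. Write out the entries of this matrix, and add $[J,P](x,x+1)=0$ to the off-diagonal one. We get
\begin{equation}\label{S2}
\begin{aligned}
\Sigma(x,x)&=2\alpha(x+\tfrac12)P(x,x+1)-2\alpha(x-\tfrac12)P(x-1,x),\\
\Sigma(x,x+1)&=2\alpha(x+\tfrac12)\bigl(\rho(x+1)-\rho(x)\bigr)\\
&\qquad-\bigl(J(x+1,x+1)-J(x,x)\bigr)P(x,x+1).
\end{aligned}
\end{equation}
Note that $J(x,x)=-2\alpha(x)\cos\phi(x)+\mathrm{const}$.

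\emph{Case 2: $\kappa$ is bounded below.} For bounded $x$, Proposition~\ref{static} shows that $P(x,x+1)>0$. Compare the two-point function $\rho(x)\rho(x+1)-P(x,x+1)^2$ with that of $\mu_{v'}$ at $v'=x+\frac12$. Together with \eqref{rho} this gives $P(x,x+1)=\pi^{-1}\sin\phi(x+\frac12)+o(1/R)$. By \eqref{S2}, up to errors $o(1/R)$,
$$\Sigma(0,0)=\Sigma(1,1)=\omega/\pi,\qquad\Sigma(0,1)=(\omega/\pi)\cos\phi .$$
But \eqref{S1} implies $\Sigma(0,0)\Sigma(1,1)-\Sigma(0,1)^2=-\delta^2P(0,1)^2$. Hence $\omega^2+\delta^2=o(R^{-2})$, contrary to \eqref{pyth}.

\emph{Case 3: $\kappa\to0$.} For $0\le x\le4/\phi$ consider the vector with components $A_n(x)$ and $\alpha(x+\frac12)(A_n(x+1)-A_n(x))/\phi$. By \eqref{J} and \eqref{hyp}, one step in $x$ multiplies it by a rotation through the angle $\phi$, up to an error $o(\phi)$. Therefore
$$A_n(x)=\Re(Z_ne^{i\phi x})+o(|Z_n|),\qquad Z_n=A_n(0)-i\,\frac{A_n(1)-A_n(0)}\phi .$$
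We have $|P(0,1)|\le\phi|Z_1Z_2|$, while $P(0,1)\sim\phi/\pi$ by Proposition~\ref{static}. So $|Z_1Z_2|\gtrsim1$.

Since $|P(x,x+1)|\le\max(\rho(x),\rho(x+1))\lesssim\kappa$, the last term in \eqref{S2} is $o(\kappa/R)$. Also $\omega=2\phi'+o(\kappa/R)$. Divide the second identity of \eqref{S2} by $\alpha(x+\frac12)=1+o(1)$, sum it over $0\le x<s/\phi$, and multiply by $\phi$. Using \eqref{rho} and \eqref{S1} we get, for $0\le s\le\pi$,
$$\frac{\omega s}\pi=-\delta\int_0^s\Re\bigl(Z_1Z_2e^{2iy}+Z_1\overline{Z_2}\bigr)\,dy+o\bigl(\delta|Z_1Z_2|+\kappa/R\bigr).$$
The functions $s$, $\sin2s$ and $1-\cos2s$ are linearly independent, so $\delta|Z_1Z_2|=o(\kappa/R)$. Then both $\delta$ and $\omega$ are $o(\kappa/R)$, again contrary to \eqref{pyth}.
\end{proof}

\subsection{All local limits. Connection with the Plancherel measure}

The discrete Bessel process with parameter $\theta\ge0$ is the determinantal process on $\mathbb Z$ with kernel $\sum_{n\ge1}\mathsf J_{x+n}(2\sqrt\theta)\,\mathsf J_{y+n}(2\sqrt\theta)$, where $\mathsf J$ is the Bessel function. It describes the poissonized Plancherel measure \cite{BOO,Joh01}. For $\theta=0$ it is a filled half-line.

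\begin{theorem}\label{limits}
Take any sequence of hexagons with marked lattice vertices $v$ such that $\operatorname{dist}(v,\partial\Hex)\to\infty$. Assume that the tilings, centred at $v$, converge locally in law, as they always do along a subsequence. Then exactly one of the following holds.

\emph{(i)} $R(v)\to\infty$. The limit equals $\lim\mu_v$ and is translation invariant.

\emph{(ii)} $R(v)$ is bounded. After renumbering the directions, the limit has no lozenges of type $3$, so all paths are straight. Up to a shift and a reflection their positions form a discrete Bessel process. The limit is not translation invariant.

Every parameter $\theta\ge0$ occurs in \emph{(ii)}.
\end{theorem}

\begin{proof}
Along a subsequence with $R\to\infty$ the description in (i) follows from Theorem~\ref{main}. We prove the description in (ii) along a subsequence with bounded $R$. The two descriptions are incompatible, so the dichotomy follows.

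The point $\hat v$ is at bounded distance from $v$. We number the directions and evaluate all quantities at $\hat v$. Then $h\gtrsim1$ and $z_i/w_i\le1/(j_i-|m_i|)\to0$. So each $w_i$ tends to infinity, and changes by a factor $1+o(1)$ over bounded distances. By the identity in the proof of Lemma~\ref{geo},
$$w_3\lesssim w_3h\asymp\Delta/(w_2w_3)\le1+|\xi_2|+|\xi_3|=|\xi_2|+o(w_3).$$
Thus $|m_2|\gtrsim w_2w_3$. As $|m_i|=o(w_i^2)$, it follows that $w_3=o(w_2)$ and $m_3=o(|m_2|)$. By \eqref{G1} a given lozenge of type 3 near $v$ has probability $O(w_3/w_1)\to0$.

Pass to a subsequence on which $w_2w_3/(2|m_2|)\to\sqrt\theta$. By \eqref{nu} the diagonal of $H_t$ is the restriction to the row of the function $2(m_2m_3-\nu)-\frac14$. At $\hat v$ this function is $O(w_2w_3)$. Its gradient there is $O(|m_2|)$, and its derivative along the row is $2(m_3-m_2)$. Take the row of $v$ and reflect $x$ if necessary. Along a further subsequence $H_t/(2|m_2|)$, extended by the identity, converges entrywise to the operator
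$$f\mapsto\sqrt\theta\,\bigl(f(x+1)+f(x-1)\bigr)-(x+x_0)f(x)$$
for some real $x_0$. Finitely supported vectors form a core, so the convergence holds in the strong resolvent sense \cite[Theorem VIII.25]{RS}.

Since $j_1\ge|m_1|\sim|m_2|$, formula \eqref{gap} shows that our operators eventually have no spectrum in $(-\frac13,\frac13)$. The same is then true of the limit, and the projections for $(0,\infty)$ converge strongly \cite[Theorems VIII.20 and VIII.24]{RS}. The limit operator has the orthonormal eigenbasis $\mathsf J_{x+n}(2\sqrt\theta)$, $n\in\mathbb Z$, with eigenvalues $n-x_0$. So the limit projection is a shifted discrete Bessel kernel. Its density tends to $1$ and $0$ at the two ends of the row, and the limit is not translation invariant.

To obtain a given $\theta>0$, take $a=b=n$, $c=n^3$, $m_3=0$ and $m_2=j_2-\lfloor\theta n\rfloor$. Then $w_1=w_2\sim\sqrt\theta\,n^2$ and $w_3=n$. So $v\in\El$, $h\to1/(2\sqrt\theta)$ and $w_2w_3/(2m_2)\to\sqrt\theta$. The value $\theta=0$ follows by a diagonal argument.
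\end{proof}

\end{document}
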